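\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\stsp}{\Psi}
\newcommand{\mfix}{\mathcal M_{TR}}
\newcommand{\mtower}{\mathcal M_{CR}}
\newcommand{\mvar}{\mathcal M_{EF}}
\newcommand{\mdyck}{\mathcal M_{DK}}
\newcommand{\arc}{\overrightarrow}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}{Remark}
\newenvironment{chain}[1]
 {\par\medskip\noindent\underline{\textbf{#1}}\begin{itemize}\ttfamily\raggedright}
 {\end{itemize}}

\title{Short Proofs of Rapid Mixing for 3-Orientations of Planar Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a 3-orientation of a planar triangulation, exactly three edges leave each internal vertex. Miracle, Randall, Streib and Tetali proved that two local Markov chains on these objects mix rapidly: the triangle-reversing chain on a fixed triangulation with internal degrees at most six, and the edge-flipping chain on all triangulations of a given size. We give simpler proofs of both results. For the first, we replace the case analysis of a path coupling by a count of arcs, which shows that the drift of the total height is a boundary term. For the second, we write a 3-orientation as a word and observe that flips can carry a single letter to the end of the word. This replaces the multistage canonical paths of the original proof and lowers its bound from $O(n^{10}\log(n/\epsilon))$ to $O(n^7(n+\ln\epsilon^{-1}))$.
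\end{abstract}

\section{Introduction}

There are two simple ways to change a 3-orientation without changing any out-degree. One can reverse a directed triangle, which keeps the triangulation. One can also exchange the diagonal of a quadrangle and reverse one of its sides, which produces a new triangulation. Miracle, Randall, Streib and Tetali~\cite{mrst} gave polynomial bounds on the mixing times of the resulting Markov chains, assuming in the first case that internal degrees are at most six. In this paper we reprove all of their upper bounds by simpler arguments.

\subsection{3-orientations}

A \emph{3-orientation} of a planar triangulation directs the internal edges so that internal vertices have out-degree three and external vertices have out-degree zero. Such orientations always exist and are equivalent to Schnyder woods~\cite{sc,fm}. Those of a fixed triangulation $T$ form a distributive lattice $\stsp(T)$, which is connected by triangle reversals~\cite{br,f}. The set $\stsp_n$ of 3-orientations of all triangulations with $n$ internal vertices is connected by edge flips~\cite{blm}, and Bonichon~\cite{bo} put it in bijection with pairs of non-crossing Dyck paths.

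\subsection{Results}

We begin with a fixed triangulation $T$ with $n$ internal vertices, whose largest internal degree we denote by $\Delta_I(T)$. The triangle-reversing chain $\mfix$ is studied through a chain $\mtower$ that reverses a whole ``tower'' of triangles at once. Towers are due to Luby, Randall and Sinclair~\cite{lrs}, and Creed~\cite{c} used them on the triangular lattice. The next two statements give Theorems~1 and~2 of~\cite{mrst}. (Theorem numbers and bounds quoted from that paper refer to its arXiv version.)

\begin{Theorem}\label{thm:tower}
If $\Delta_I(T)\le 6$, then $\mtower$ has mixing time
$$\tau(\epsilon)=O(n^5\ln\epsilon^{-1}).$$
\end{Theorem}

\begin{Theorem}\label{thm:tr}
If $\Delta_I(T)\le 6$, then $\mfix$ has mixing time
$$\tau(\epsilon)=O\big(n^7(n+\ln\epsilon^{-1})\big)=O(n^8\ln\epsilon^{-1}).$$
\end{Theorem}

\noindent Some condition on $T$ is needed, since~\cite{mrst} also contains a triangulation of high degree on which $\mfix$ is exponentially slow. Felsner and Heldt~\cite{fh} have simplified that example, and we do not revisit it.

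Our last result concerns the edge-flipping chain $\mvar$. It implies the bound $O(n^{10}\log(n/\epsilon))$ of~\cite[Theorem~4]{mrst}.

\begin{Theorem}\label{thm:ef}
On $\stsp_n$, the chain $\mvar$ has mixing time
$$\tau(\epsilon)=O\big(n^7(n+\ln\epsilon^{-1})\big).$$
\end{Theorem}

\subsection{Techniques}

The proof of Theorem~\ref{thm:tower} in~\cite{mrst}, like its analogue for quadrangulations in~\cite{fh}, takes two orientations that differ on one face and classifies the towers near that face. We return to the monotone coupling scheme of~\cite{lrs} and compute the drift of the height of a \emph{single} orientation, much as Wilson~\cite{wil} did for lozenge tilings. A face that begins a tower contributes its in-degree minus its out-degree in the dual graph, and the sum of these terms cancels except at the boundary. Separating triangles are handled by the same argument, so no theorem on product chains is needed. A coupling proof must also show that the distance changes often. This step is flawed in the arXiv version of~\cite{mrst} and was corrected in the journal version; see~\cite{fh}, where a slowed-down chain is introduced for the purpose. Here it is immediate, because our two copies never move together when their heights differ at the chosen face.

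For Theorem~\ref{thm:ef} we keep the two outside ingredients of~\cite{mrst}, which are Bonichon's bijection and Wilson's bound for a chain on Dyck paths. What changes is the comparison between that chain and $\mvar$, the longest proof in~\cite{mrst}. We interleave the two Dyck paths into one word, as in~\cite{bb,lsw,bi}, and show that the words obtained by inserting a suitable letter into a fixed word are connected by flips. There are only $O(n)$ such words, so \emph{any} simple paths among them are short and have low congestion. Simulating moves on Dyck paths by flips goes back to McShine and Tetali~\cite{mt}, who treated convex polygons.

\section{Preliminaries}

Triangulations are simple plane graphs with external vertices $s_{blue},s_{red},s_{green}$. One with $n\geq1$ internal vertices has $3n$ internal edges and $2n+1$ bounded faces. We use two classical facts~\cite{sc,fm}. First, each 3-orientation has a unique edge coloring, its \emph{Schnyder wood}, in which the edges entering $s_c$ have color $c$ and each internal vertex obeys the \emph{vertex rule}: its edges appear in the clockwise order
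\begin{center}
blue out, red in, green out, blue in, red out, green in,
\end{center}
with one outgoing edge and any number of incoming edges of each color. By \emph{the red edge of $v$} we mean the outgoing one, and likewise for blue. Second, every bounded face has exactly one \emph{green corner}. This is a corner at $s_{green}$, or a corner at an internal vertex in the sector running clockwise from its red edge to its blue edge.

For $0<\epsilon\le1/2$, the \emph{mixing time} $\tau(\epsilon)$ is the number of steps after which a chain is within total variation distance $\epsilon$ of stationarity from every start. All our transition matrices $P$ are symmetric, so the uniform distribution on the state space $\stsp$ is stationary. The \emph{spectral gap} is
\begin{equation}\label{gap}
\gamma=\min\Big\{\sum_{\{x,y\}}P(x,y)\big(\phi(x)-\phi(y)\big)^2:\ \sum_x\phi(x)=0,\ \sum_x\phi(x)^2=1\Big\}.
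\end{equation}
If $P$ is irreducible and $P(x,x)\ge1/2$ for all $x$, then~\cite[Section~12.2]{lp}
\begin{equation}\label{gapmix}
(\gamma^{-1}-1)\ln\frac1{2\epsilon}\ \le\ \tau(\epsilon)\ \le\ \Big\lceil\gamma^{-1}\ln\frac{|\stsp|}{\epsilon}\Big\rceil .
\end{equation}
We compare gaps by the path method of Diaconis and Saloff-Coste~\cite{dsc}, that is, by summing the Cauchy--Schwarz inequality
\begin{equation}\label{cs}
\big(\phi(x_0)-\phi(x_k)\big)^2\le k\sum_{i=1}^k\big(\phi(x_{i-1})-\phi(x_i)\big)^2 .
\end{equation}

\section{Reversing triangles in a fixed triangulation}

Let $N$ be the number of triangles of $T$, facial or separating, other than the outer one.

\begin{chain}{One step of $\mfix$}
\item Pick one of the $N$ triangles uniformly.
\item If it is a directed cycle, reverse it with probability $1/2$.
\end{chain}

\subsection{Background on heights and towers}

Cut $T$ along its separating triangles into \emph{pieces}, each a triangulation without separating triangles. A triangle that encloses $m$ vertices encloses $3m$ edges, and in any 3-orientation these must be the edges leaving those vertices. Hence a 3-orientation of $T$ is the same thing as a 3-orientation of each piece. Each of the $N$ triangles is a bounded face of exactly one piece, and so $N\le3n$.

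In this section \emph{face} means a bounded face of a piece, and vertices are called internal or external relative to that piece. A face is \emph{free} if its three vertices are internal, and \emph{fixed} otherwise. Fixed faces are never directed cycles. We work in the dual, drawing an \emph{arc} across each internal edge of a piece from the face on its left to the face on its right. A move of $\mfix$ then turns a free face from a sink into a source, or back. The arcs crossing the outgoing edges of a vertex circle it in one direction, and those crossing its incoming edges circle it in the other. So if $\Delta_I(T)\le6$, then
\begin{equation}\label{three}
\text{at most three arcs circle an internal vertex in the same direction.}
\end{equation}

The following facts are standard~\cite{br,f,p}, but we include their proofs.

\begin{Lemma}\label{heights}
Each $\sigma\in\stsp(T)$ can be given an integer function $h_\sigma$ on the faces, vanishing on the fixed faces, so that the following hold.
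\begin{enumerate}
\item[(a)] Let $\delta=h_\rho-h_\sigma$ and let $f\to g$ be an arc of $\sigma$. Then $\delta(g)-\delta(f)$ is $0$ if $\rho$ contains this arc and $1$ if $\rho$ reverses it.
\item[(b)] Write $\sigma\le\rho$ if $h_\sigma\le h_\rho$. This order has a greatest element.
\item[(c)] No $\sigma$ has a directed cycle of free faces.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $\sigma_0\in\stsp(T)$. Give an arc of $\sigma_0$ increment $1$ if $\sigma$ reverses it, and $0$ otherwise. An internal vertex keeps its out-degree exactly when the signed increments around it sum to zero. By planarity, they are therefore the increments of a function $h_\sigma$. The fixed faces of a piece are linked across the edges at its external vertices, which are never reversed, so we may take $h_\sigma=0$ on them. This gives (a). Conversely, every function that vanishes on the fixed faces and increases by $0$ or $1$ along each arc of $\sigma_0$ defines a 3-orientation. These functions are closed under pointwise maximum, which gives (b).

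A cycle as in (c) surrounds a nonempty set $S$ of internal vertices of a piece, and the edges it crosses all enter $S$ or all leave $S$. In the first case $S$ spans $3|S|$ edges, contradicting planarity. In the second, deleting $S$ removes exactly $3|S|$ edges, so what remains is a triangulation. Since the piece has no separating triangle, what remains is its outer triangle. But then the cycle crosses an edge at an external vertex, and so it contains a fixed face.
\end{proof}

By (a), $\delta$ never decreases along an arc of $\sigma$. In particular, when $\sigma\le\rho$,
\begin{equation}\label{persist}
\text{if $f\to g$ in $\sigma$ and $\delta(g)=0$, then $\delta(f)=0$ and $f\to g$ in $\rho$.}
\end{equation}

An \emph{up-tower} of length $k$ beginning at $f_1$ is a directed path $f_1\to\dots\to f_k$ of free faces in which $f_k$ is a sink and every other face has just one outgoing arc. To \emph{raise} it, reverse the triangles $f_k,f_{k-1},\dots,f_1$ in this order. Each is a sink when its turn comes, and its height goes up by $1$. \emph{Down-towers} and \emph{lowering} are defined in the same way with all arcs reversed. Our arguments are symmetric under this exchange of up and down. A face begins at most one tower. Put $p_1=1/2$, and $p_k=1/(6k)$ for $k\ge2$.

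\begin{chain}{One step of $\mtower$}
\item Pick one of the $N$ faces uniformly.
\item If it begins a tower of length $k$, raise or lower that tower with probability $p_k$.
\end{chain}

\noindent Raising $(f_1,\dots,f_k)$ creates the down-tower $(f_k,\dots,f_1)$, whose lowering undoes the move. Thus $\mtower$ is symmetric.

\begin{Remark}\upshape
This is the chain of~\cite{mrst}. As in the proof given there, it acts on the faces of all pieces, since otherwise a separating triangle could never be reversed. The definition in~\cite{mrst} also forbids four consecutive faces of a tower to share a vertex. Under~\eqref{three} this is automatic: the three arcs joining such faces and one further arc of the first face would circle that vertex in the same direction.
\end{Remark}

\subsection{$\mtower$ and $\mfix$ mix rapidly when $\Delta_I(T)\le6$}

Let $H(\sigma)=\sum_f h_\sigma(f)$. We show first that $\mtower$ is monotone, and then that higher states have smaller drift.

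\begin{Lemma}\label{coupling}
Steps of $\mtower$ from $\sigma\le\rho$ can be coupled so that the order is preserved and, if $\sigma\ne\rho$, the difference $H(\rho)-H(\sigma)$ drops by $1$ with probability at least $1/(2N)$.
\end{Lemma}

\begin{proof}
Let $\delta=h_\rho-h_\sigma$. Pick one face $f$ for both copies, and a uniform $u\in[0,1]$. The copy $\sigma$ moves if it has a tower of some length $k$ at $f$ and $u<p_k$. The copy $\rho$ follows the same rule, using $u$ if $\delta(f)=0$ and $1-u$ if $\delta(f)>0$.

The order can only be broken if $\sigma$ goes up or $\rho$ goes down. By symmetry, suppose that $\sigma$ raises $(f_1,\dots,f_k)$, where $f_1=f$. Recall that $\delta$ is nondecreasing along this tower. If $\delta(f)>0$, then $\delta\ge1$ on the whole tower and $\rho$ does not move, so the order survives. Otherwise $\delta$ vanishes on $f_1,\dots,f_j$ for some $j\geq1$ and is positive on the rest of the tower. By~\eqref{persist}, all arcs entering $f_1,\dots,f_j$ are present in $\rho$, while the arc $f_j\to f_{j+1}$ is reversed if $j<k$. So $(f_1,\dots,f_j)$ is an up-tower of $\rho$. It is raised because $p_j\ge p_k$, and again the order survives.

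If $\sigma\neq\rho$, start at a face with $\delta>0$ and follow arcs of $\sigma$. Since $\delta$ stays positive, we visit only free faces, and by Lemma~\ref{heights}(c) we reach a sink. If that sink is picked and $u<1/2$, then $\sigma$ raises it and $\rho$ stays put.
\end{proof}

\begin{Lemma}\label{drift}
Suppose $\Delta_I(T)\le6$, and let $\mu(\sigma)$ be the expected change of $H$ in one step of $\mtower$ from $\sigma$. If $\sigma\le\rho$, then $\mu(\rho)\le\mu(\sigma)$.
\end{Lemma}

\begin{proof}
For a free face $f$, let $c(f)\in\{\pm1,\pm3\}$ be its in-degree minus its out-degree. If $f$ begins a tower of length $k$, it contributes $\pm kp_k/N=c(f)/(6N)$ to $\mu$. The sum of $c(f)$ over \emph{all} free faces is $a^--a^+$, where $a^+$ counts arcs from free to fixed faces and $a^-$ counts arcs from fixed to free faces. It remains to subtract the terms of the free faces that begin no tower.

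Call a free face \emph{positive} if $c=1$ and \emph{negative} if $c=-1$. We claim that there is no path $f\to f'\to g$ with $f,f'$ positive and $g$ negative. Indeed, its two arcs cross sides of $f'$ that meet at an internal vertex $v$. The arc across the other side of $f$ at $v$ enters $f$, and the arc across the other side of $g$ at $v$ leaves $g$. These two arcs are distinct by Lemma~\ref{heights}(c). So four arcs circle $v$ in the same direction, contrary to~\eqref{three}.

Now start at a positive face $f$ and follow the unique outgoing arcs up to the first face $g$ that is not positive. If $g$ is fixed, call $f$ \emph{blocked}. If $g$ is a free sink, then $f$ begins a tower. Otherwise $g$ is negative, and by the claim the path is the single arc $f\to g$. Negative faces are classified in the same way by following arcs backwards. The arcs from positive to negative faces thus pair off all the unblocked free faces that begin no tower, and their terms cancel. If $b^+$ and $b^-$ count the blocked positive and negative faces, we obtain
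$$6N\mu=(a^-+b^-)-(a^++b^+).$$

Finally, apply~\eqref{persist} backwards from the fixed faces, where $\delta=0$. It shows that each arc of $\sigma$ into a fixed face is present in $\rho$. It also shows that each path of positive faces leading to a fixed face is present in $\rho$, together with all arcs entering it. So $a^++b^+$ is at least as large in $\rho$ as in $\sigma$. By symmetry, $a^-+b^-$ is at most as large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Run the coupling of Lemma~\ref{coupling} with $\sigma$ started anywhere and $\rho$ started at the greatest state. Let $d=H(\rho)-H(\sigma)$. By Lemma~\ref{heights}(a) we have $\delta\le N$ on every face, so $0\le d\le N^2$. Put $\Phi=d(2N^2-d)\in[0,N^4]$. While $d>0$, Lemmas~\ref{coupling} and~\ref{drift} give
$$\E[\Delta\Phi]=2(N^2-d)\,\E[\Delta d]-\E[(\Delta d)^2]\le-\frac1{2N}.$$
The expected time until the copies meet is therefore at most $2N^5$, from any ordered pair. By Markov's inequality, applied $j$ times, they fail to meet within $4N^5j$ steps with probability at most $2^{-j}$. The distributions from any two starting states are then within $2\cdot2^{-j}$ of each other, so $\tau(\epsilon)\le4N^5\lceil\log_2(2/\epsilon)\rceil$.
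\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tr}]
Theorem~\ref{thm:tower} and~\eqref{gapmix} give $\gamma_{CR}=\Omega(n^{-5})$. A transition $\{X,Y\}$ of $\mtower$, where $Y$ comes from $X$ by raising $(f_1,\dots,f_k)$, is by definition a path of $k$ transitions of $\mfix$. Suppose that this path passes from $Z$ to $W$. Then $Y$ is obtained from $Z$ by raising the tower at $f_1$, and $X$ is obtained from $W$ by lowering the tower at $f_k$. So at most $N^2$ paths use $\{Z,W\}$. Moreover $k\cdot p_k/N\le1/(2N)$, which is the probability of a transition of $\mfix$. Now~\eqref{gap} and~\eqref{cs} give $\gamma_{CR}\le N^2\gamma_{TR}$. Since $|\stsp(T)|\le2^{3n}$, the theorem follows from~\eqref{gapmix}.
\end{proof}

\section{Flipping edges in triangulations on $n$ internal vertices}

We now let the triangulation vary, and \emph{face} regains its usual meaning.

\begin{chain}{One step of $\mvar$}
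\item Pick an internal edge $\arc{xy}$ and a face $xyz$ containing it, both uniformly. Let $xyw$ be the other face on this edge.
\item If $\arc{zx}$ is present, then with probability $1/2$ replace $\arc{zx},\arc{xy}$ by $\arc{xz},\arc{zw}$.
\end{chain}

\noindent We call this move a \emph{flip}. It preserves out-degrees. It cannot create a double edge, because a 2-cycle around $m$ vertices would enclose only $3m-1$ edges. Each flip is undone by a flip and, as in~\cite{mrst}, all flips are equally likely. Here each has probability $1/(12n)$, so $\mvar$ is symmetric.

\subsection{The bijection between $\stsp_n$ and words}

Regard the external edge $s_{red}s_{blue}$ as the blue edge of $s_{red}$. Tour the blue tree clockwise, starting at $s_{blue}$ and finishing at $s_{red}$ once all its incoming red edges have been passed. Write $U_v$ on first arriving at a vertex $v\neq s_{blue}$, write $D_v$ on leaving an internal vertex $v$ for the last time, and write $R_v$ on passing the head of the red edge of $v$. The subscripts are only for reference and are not part of the word. By the vertex rule, red heads at $v$ are passed just after $U_v$, and the red tail at $v$ is passed just before $D_v$. So the word consists of $n+1$ \emph{segments},
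$$(UR^{r_0}D^{d_0})(UR^{r_1}D^{d_1})\cdots(UR^{r_n}D^{d_n}).$$
We use Bonichon's bijection in the form proved in~\cite[Section~3.2]{bb}.

\begin{Theorem}[Bonichon; Bernardi and Bonichon]\label{bij}
The tour meets the tail of every red edge before its head. Let the lower path have $n$ up-steps followed respectively by $d_0,\dots,d_{n-1}$ down-steps, and define the upper path likewise from $r_1,\dots,r_n$. This gives a bijection from $\stsp_n$ to the pairs of Dyck paths of length $2n$ in which the lower path never rises above the upper one.
\end{Theorem}

Here $r_0=d_n=0$, and the conditions on the paths read $\sum_{j\le i}r_j\le\sum_{j<i}d_j\le i$, with equalities at $i=n$. We may therefore identify $\stsp_n$ with the set of \emph{legal} words, those in which
\begin{itemize}
\item the letters $U,D,R$ occur $n+1$, $n$ and $n$ times,
\item every prefix satisfies $\#U\ge\#D\ge\#R$, and
\item there is no factor $DR$.
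\end{itemize}

The chain $\mdyck$ of Luby, Randall and Sinclair~\cite{lrs} picks an inner point of one of the two paths and a direction, up or down, uniformly. It pushes the point that way, turning a valley into a peak or back, if the result is a valid pair. If the push becomes valid only when the same corner of the other path is pushed too, it pushes both with probability $1/2$. This chain is symmetric, and each of its moves has probability $O(1/n)$. As in~\cite{mrst}, we take its analysis from~\cite[Section~5]{wil}.

\begin{Theorem}[Wilson]\label{wilson}
The spectral gap of $\mdyck$ is $\Omega(n^{-3})$.
\end{Theorem}

To see flips in the word, we ignore the green edges, as in~\cite{bb,fps}. The \emph{fan} of $x$ is the union of the faces whose green corner is at $x$. The edges inside fans are exactly the green edges, so the fans are the regions into which the blue and red edges cut the outer triangle. The fan of an internal vertex $x$ is bounded by the blue edge of $x$, the red edge of $x$, and a path from the head of the former to the head of the latter. Call this path the \emph{base} of $x$. The base of $s_{green}$ runs from $s_{blue}$ to $s_{red}$.

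The red edges are non-crossing chords of the tour, so the letters $D_v$ and $R_v$ are matched like parentheses. Let the \emph{block} of the red edge of $v$ be the factor $D_v\cdots R_v$, and let the block of the blue edge of $v$ be the letter $U_v$. To walk along the base of $x$, follow the tour from just after $D_x$, taking each red edge whose tail you meet as a shortcut, until you reach $R_x$. Hence
\begin{equation}\label{base}
\text{the factor between $D_x$ and $R_x$ lists the blocks of the base of $x$ in order.}
\end{equation}
In the same way, the whole word lists the blocks of the base of $s_{green}$. The word can thus be read off recursively from the bases.

\begin{Lemma}\label{rules}
Two legal words differ by a flip if one is obtained from the other by either of the substitutions
$$\textup{(i)}\ \ B\,R_x\to R_x\,B\ \text{ for a block $B$},\qquad
\textup{(ii)}\ \ (U_x\cdots D_x)\,U\to U\,(U_x\cdots D_x).$$
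\end{Lemma}

\begin{proof}
(i) Consider the Schnyder wood of the word on the left. By~\eqref{base}, $B$ is the block of the last edge $zy$ of the base of $x$, where $\arc{xy}$ is red. This is not the only edge of the base, or the substitution would create a factor $DR$. So $\arc{zx}$ is a green edge. Let $xyw$ be the other face on $xy$. By the vertex rule, its green corner is at $w$. Flip $\arc{zx},\arc{xy}$ to $\arc{xz},\arc{zw}$, and color $\arc{xz}$ red and $\arc{zw}$ green.

The vertex rule still holds. At $x$, the red edge takes the place of the incoming green edge next to it. The vertex $y$ loses an incoming edge, and $w$ gains an incoming green edge in a green corner. At $z$, the outgoing green edge is replaced by an incoming red edge followed clockwise by an outgoing green edge.

Only two bases change. That of $x$ loses $zy$, and in that of $w$ the edge $xy$ is replaced by $xz,zy$. So $zy$ has moved from the end of the base of $x$ to the place just after the red edge of $x$. By~\eqref{base}, this is substitution (i).

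(ii) Now $U$ is the block of the first edge of the base of $x$, and again this is not the only edge. The vertex rule is invariant under reflecting the plane and exchanging red with blue. The mirror image of the flip above therefore moves this edge from the start of the base of $x$ to the place just before the blue edge of $x$. By~\eqref{base}, this is substitution (ii).
\end{proof}

For example, when $n=2$ the word $UDUDURR$ is joined to $UDURDUR$ by (i) and to $UUDDURR$ by (ii), and there are no other legal words.

\subsection{$\mvar$ has a polynomial mixing time}

Let $\omega$ be a word with no factor $DR$, and let $L\in\{U,R\}$. The \emph{class} $K(\omega,L)$ is the set of legal words obtained by inserting one letter $L$ into $\omega$. It has at most $3n+1$ members.

\begin{Lemma}\label{classes}
Any two words in a class are joined by a path of flips within that class.
\end{Lemma}

\begin{proof}
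If $L=R$, push the inserted letter to the right. If the next letter is $R$, step over it. Otherwise the next letter begins a block, and we jump over that block. The prefix inequalities are preserved. No factor $DR$ appears, since $\omega$ has none and no block ends in $D$. So we stay in the class, and each move either leaves the word unchanged or is a flip by Lemma~\ref{rules}(i). We end at $\omega R$.

If $L=U$, push the inserted letter to the left. If the previous letter is $U$ or $R$, step over it. If it is $D_x$, jump over $U_x\cdots D_x$. The prefix inequalities are preserved, and inserting $U$ into $\omega$ never creates a factor $DR$. Each move leaves the word unchanged, or is a flip of type (i) with $B=U$, or is a flip of type (ii). We end at $U\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
Fix $\phi:\stsp_n\to\mathbb R$. For each kind of move, let $\cE$ denote the sum of $(\phi(X)-\phi(Y))^2$ over the pairs $\{X,Y\}$ that differ by such a move. Suppose that the moves of one kind are routed along paths of at most $\ell$ moves of a second kind, and that each move of the second kind is used at most $m$ times. Then by~\eqref{cs} the first sum is at most $\ell m$ times the second.

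Say that two legal words differ by a \emph{shift} if one is obtained from the other by moving an $R$ to the next segment, or by exchanging a $U$ with an adjacent $D$. In the first case both words lie in $K(\omega,R)$, where $\omega$ is obtained by deleting that $R$. In the second case they are $\alpha UD\beta$ and $\alpha DU\beta$, and both lie in $K(\alpha D\beta,U)$. In neither case does the shorter word have a factor $DR$. By Lemma~\ref{classes}, we can route each shift along at most $3n$ flips within its class.

Given $L$, two distinct members of $K(\omega,L)$ determine $\omega$: in each gap left by the other letters, take the shorter of the two runs of $L$. Given $\omega$ and $L$, a shift is determined by a position in $\omega$. So each flip is used $O(n)$ times, and
$$\cE_{\rm flip}=\Omega(n^{-2})\,\cE_{\rm shift}.$$

Next we route the moves of $\mdyck$ along shifts. A move on the upper path is already a shift. A move on the lower path transfers a $D$ between segments $i-1$ and $i$, for some $1\le i<n$. It thus joins two words
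$$X=\alpha\,UR^kD\,\beta\qquad\text{and}\qquad Y=\alpha\,DUR^k\,\beta .$$
In both words, shift these $k$ letters $R$ to segment $i+1$, one at a time. Postponing an $R$ in this way keeps a word legal, and the two resulting words differ by exchanging $U$ and $D$. This gives a path of $2k+1\le 2n+1$ shifts from $X$ to $Y$. Any shift on the path determines $i$. It determines $X$ and $Y$ once we also know $k$ and on which side of the exchange it lies. So each shift is used $O(n)$ times.

Finally, a move on both paths is a succession of two single moves, through the state in which the lower path has a valley and the upper path has a peak at that point. Each single move is used by at most one double move. Altogether,
$$\cE_{DK}=O(n^2)\,\cE_{\rm shift}=O(n^4)\,\cE_{\rm flip}.$$
Moves of $\mdyck$ have probability $O(1/n)$ and flips have probability $1/(12n)$. So~\eqref{gap} and Theorem~\ref{wilson} give $\gamma_{EF}=\Omega(n^{-7})$. Since $|\stsp_n|\le3^{3n+1}$, the theorem follows from~\eqref{gapmix}.
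\end{proof}

\section{Concluding Remarks}

The degree bound enters the analysis of $\mtower$ only once, in Lemma~\ref{drift}, where it pairs off the unblocked faces that begin no tower. Lemma~\ref{coupling} holds for every triangulation, so an extension of this method to degree seven would have to control the faces left unpaired. We have not tried to optimize the exponent in Theorem~\ref{thm:ef}. Both routings are charged their worst-case length and congestion, and it would be interesting to know how much can be gained by averaging over typical words.

\end{document}
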